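\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\g{{\mathfrak g}}
\def\ll{{\mathfrak l}}
\def\uE{\underline{E}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\geom}{geom}
\DeclareMathOperator{\Pt}{pt}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Geometric and Analytic K-Homology for Proper Actions of Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
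We prove that geometric and analytic equivariant $K$-homology agree on all finite proper $G$-$CW$-pairs when the Lie group $G$ satisfies a condition on the second rational homology of its classifying space. The condition is necessary and sufficient for the two theories to agree for all finite wreath products of $G$. For one two-dimensional Lie group the Baum--Douglas map fails to be injective and fails to be surjective, so the conjectured equivalence of the two theories is false in general.
\end{abstract}

\section{Introduction}

The $K$-homology of a space can be built from abstract elliptic operators, following Kasparov, or from $\Spin^c$-manifolds and vector bundles, following Baum and Douglas \cite{BD}. Dirac operators give a map $\mu$ from the second theory to the first, and Baum, Higson and Schick \cite{BHS} proved that it is an isomorphism for finite $CW$-pairs. Both constructions make sense for proper actions of a Lie group $G$, where the analytic one supplies the left-hand side of the Baum--Connes conjecture \cite{BCH}. It has been conjectured that they agree in this setting too (see \cite[Section 2]{GMW}). This is known for discrete groups \cite{BHS2} and for compact groups \cite{BOSW}. It is also known for manifolds when $G$ has finitely many components and its quotient by a maximal compact subgroup is equivariantly $\Spin^c$ \cite{GMW}, and for $\Spin^c$-manifolds when $G$ is linear \cite{GM}. Emerson and Meyer \cite{EM} obtained related results for a modified geometric theory. All of this work depends on a good supply of equivariant vector bundles, and examples of Phillips \cite{Phillips} and of L\"uck and Oliver \cite[Section 5]{LO} show that the supply can fail. Those examples do not decide the conjecture, since a $K$-cycle needs a bundle only on its own manifold.

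We shall show that the conjecture is false, and that it is true for a class of Lie groups which we call \emph{tame}. Tameness is a condition on the largest torus in the center of the identity component. It holds for all the groups listed above, and for every group in which that torus is trivial. For a tame group, $\mu$ is an isomorphism on every finite proper $G$-$CW$-pair. Conversely, if $G$ is not tame, then the conjecture fails for the wreath product $G\wr\Z/2$ (Theorem~\ref{main}). Our explicit counterexample is the group $T^2\rtimes(\Z\times\Z/2)$. For this group $\mu$ is not injective on the universal proper space, even rationally, and it is not surjective on another finite complex (Theorem~\ref{counter}). The second failure cannot be repaired by changing the equivalence relation on cycles.

The positive result is deduced from the compact case \cite{BOSW} by means of Pardon's theorem on vector bundles over orbispaces \cite{Pardon}. On the way we show that the tame groups are exactly those whose finite proper complexes all carry faithful vector bundles. This extends results of Phillips \cite{Phillips2} and L\"uck--Oliver \cite{LO}, and is in line with Pardon's suggestion that the existence of enough bundles is a cohomological question. We do not decide whether the conjecture can hold for a group that is not itself tame, such as $T^2\rtimes\Z$.

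\section{Review of Equivariant K-Homology}

Lie groups are second countable, and $G^0$ is the identity component of $G$. A \emph{$G$-complex} is a $G$-$CW$-complex with compact isotropy groups. It is \emph{finite} if it has finitely many equivariant cells. A \emph{$G$-manifold} is a smooth manifold with a smooth proper action, not necessarily effective, whose orbit space is compact. By Illman's theorem \cite{Illman}, every manifold with a smooth proper action is a $G$-complex, finite if the orbit space is compact. Consequently products of $G$-complexes, and their restrictions to compact subgroups, have the equivariant homotopy type of complexes.

\begin{definition}
For a finite $G$-complex $X$ and a subcomplex $Y$, put
$$K^G_*(X,Y)=KK^G_*(C_0(X\setminus Y),\C).$$
This is a $\Z/2$-graded homology theory \cite{Kasparov}. We extend it to all $G$-complexes by taking direct limits over finite subcomplexes.
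\end{definition}

\begin{definition}
A \emph{$K$-cycle} for $(X,Y)$ is a triple $(M,E,f)$, in which $M$ is a $G$-manifold with an equivariant $\Spin^c$-structure, $E$ is a complex $G$-vector bundle on $M$, and $f\colon (M,\partial M)\to (X,Y)$ is a $G$-map. The group $K^{G,\geom}_*(X,Y)$, graded by the parity of $\dim M$, consists of the $K$-cycles modulo the equivariant forms of the relations in \cite[Definition 5.7]{BHS}:
\begin{enumerate}[\rm (i)]
\item \emph{Direct sum}: $(M,E_1\oplus E_2,f)\sim (M,E_1,f)\sqcup(M,E_2,f)$.
\item \emph{Bordism}.
\item \emph{Modification} by a $\Spin^c$ $G$-vector bundle $V$ of even rank:
$$(M,E,f)\sim(\widehat M,\ \mathcal S_{V,+}^*\otimes\pi^*E,\ f\circ\pi).$$
Here $\pi\colon\widehat M\to M$ is the sphere bundle of $V\oplus\mathbf 1$, and $\mathcal S_V$ is the reduced spinor bundle of its vertical tangent bundle.
\end{enumerate}
\end{definition}

The Dirac operator $D_E$ of $M$ with coefficients in $E$ defines the \emph{Baum--Douglas map}
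$$\mu\colon K^{G,\geom}_*(X,Y)\to K^G_*(X,Y),\qquad (M,E,f)\mapsto f_*[D_E].$$
It is well defined, natural, and compatible with boundary maps. The proofs in \cite{BHS,BOSW} need only invariant metrics, collars and partitions of unity, which exist for all proper actions; compare \cite{BHS2,GMW}. If $H$ is an open subgroup of $G$, then induction identifies both theories of an $H$-complex $X$ with those of $G\times_HX$, compatibly with $\mu$.

We shall rely on four published theorems.

\begin{theorem}[\cite{BOSW}]\label{compact}
If $G$ is compact, then $\mu$ is an isomorphism for all finite pairs. \qed
\end{theorem}

\begin{theorem}[{\cite[Sections 3 and 4]{Kasparov}}]\label{duality}
Let $K\subseteq G$ be compact and let $\Sigma$ be a closed $K$-manifold. Suppose that $W=G\times_K\Sigma$ has dimension $n$ and an equivariant $\Spin^c$-structure. Then $E\mapsto[D_E]$ is an isomorphism from the Grothendieck group $\Vect_G(W)$ of complex $G$-vector bundles onto $K^G_n(W)$. \qed
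\end{theorem}

This is Kasparov's Poincar\'e duality $RK^0_G(W)\cong K_n^G(W)$, combined with $RK_G^0(W)\cong K^0_K(\Sigma)$.

\begin{theorem}[{\cite{Abels}; see \cite[Theorem 4.3]{Lueck}}]\label{abels}
If $G$ has finitely many components and $K$ is a maximal compact subgroup, then $(G/K)^F$ is contractible for every compact subgroup $F$. That is, $G/K$ is a model for the universal $G$-complex $\uE G$. \qed
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Pardon}}]\label{pardon}
Let a Lie group $H$ act properly, with finite isotropy groups, on a locally compact Hausdorff space $Y$ such that $Y/H$ is a finite $CW$-complex. There is a complex $H$-vector bundle on $Y$ whose fiber at each point $y$ is a nonzero multiple of the regular representation of $H_y$. \qed
\end{theorem}

Pardon's statement concerns separated orbispaces with isotropy of bounded order. The quotient stack of $Y$ by $H$ is one, by the slice theorem \cite{Palais} and the compactness of $Y/H$.

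\section{Tame Groups}

Denote by $T$ the largest torus in the center of $G^0$. It is normal in $G$.

\begin{definition}
A Lie group $G$ is \emph{tame} if it has an open subgroup $G'$ of finite index for which the map
$$H_2(BT;\Q)\longrightarrow H_2(BG';\Q)$$
is injective.
\end{definition}

Inner automorphisms of $G'$ act trivially on $H_2(BG';\Q)$. So a tame group acts on $T$ through a finite group.

\begin{example}
If $T$ is trivial, then $G$ is tame. This covers the groups whose identity component is trivial, semisimple or simply connected. A group with finitely many components is tame. Indeed $T$ is central in a maximal compact subgroup of $G^0$, so $\pi_1(T)\to\pi_1(G^0)$ is rationally injective. Linear groups are tame by Theorem~\ref{main} below.
\end{example}

\begin{example}\label{dimone}
If $G^0$ is compact and $G$ acts on $T$ through a finite group, then $G$ is tame. To see this, let $G'$ be the centralizer of $T$. Then $G'/[G^0,G^0]$ is a central extension of a discrete group $\Gamma$ by a torus $T'$ isogenous to $T$. The transgression $H_3(B\Gamma;\Q)\to H_2(BT';\Q)$ is given by the Bockstein of the extension class in $H^2(\Gamma;T')$, so it vanishes. In particular every Lie group of dimension at most one is tame.
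\end{example}

\begin{example}
The group $T^2\rtimes_A\Z$ is not tame if $A\in GL(2,\Z)$ has infinite order. A group can also fail to be tame while centralizing $T$. Let $\chi\colon SE(2)\to U(1)$ be the rotational part of a plane motion, and let $\Z$ act on $SE(2)\times U(1)$ by $(h,w)\mapsto(h,\chi(h)w)$. In the semidirect product $T=U(1)$ is central. The $k$-th power of the automorphism changes the homology class of $SO(2)$ by $k$ times that of $T$, so the group is not tame.
\end{example}

\section{Formulation of the Main Theorems}

A $G$-vector bundle is \emph{faithful} if every isotropy group acts faithfully on the corresponding fiber. For a finite group $F$ we write $G\wr F=G^F\rtimes F$.

\begin{theorem}\label{main}
The following conditions on a Lie group $G$ are equivalent.
\begin{enumerate}[\rm (i)]
\item $G$ is tame.
\item Every finite $G$-complex carries a faithful $G$-vector bundle.
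\item For $G$, and for $G\wr F$ with $F$ any finite group, $\mu$ is an isomorphism on all finite pairs.
\item For $G\wr\Z/2$, the map $\mu$ is an isomorphism on all finite complexes.
\end{enumerate}
\end{theorem}

Both theories commute with direct limits over finite subcomplexes. So for tame $G$ the left-hand side of the Baum--Connes conjecture is $K^{G,\geom}_*(\uE G)$.

\begin{theorem}\label{counter}
Let $G=T^2\rtimes(\Z\times\Z/2)$, where the generator of $\Z$ acts by $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and the generator of $\Z/2$ acts by $-1$. Let $G$ act on $\R=\uE G$ through the quotient $\Z$.
\begin{enumerate}[\rm (i)]
\item The kernel of $\mu\colon K_1^{G,\geom}(\R)\to K_1^G(\R)$ contains an element of infinite order.
\item There is a finite $G$-complex for which $\mu$ is not surjective.
\end{enumerate}
\end{theorem}

By Example~\ref{dimone}, there is no counterexample of smaller dimension.

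\section{Outline of the Proof}

We shall prove three statements.
\begin{enumerate}[\rm (a)]
\item If $G$ is tame, then every finite $G$-complex carries a faithful bundle.
\item If $G$ is any Lie group and the finite $G$-complex $X$ carries a faithful bundle, then $\mu$ is an isomorphism for $(X,Y)$, for every subcomplex $Y$.
\item If $G$ is not tame, then conditions (ii) and (iv) of Theorem~\ref{main} both fail.
\end{enumerate}
If $G$ is tame then so is $G\wr F$, as one sees from the subgroup $(G')^F$. Hence these statements imply Theorem~\ref{main}.

The idea behind (c) and Theorem~\ref{counter} is the following. Consider the components of a $K$-cycle on which a normal torus acts trivially. Bordism keeps them separate from the other components. Only modification by a bundle on which the torus acts nontrivially can mix the two kinds. Where such bundles are scarce, these components carry an invariant of their own, and this invariant is incompatible with analytic $K$-homology.

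\section{Three Technical Lemmas}

The first lemma is well known for compact groups \cite{HY}. Write $H^*_G(X)=H^*(EG\times_GX;\Z)$.

\begin{lemma}\label{lines}
If $X$ is a finite $G$-complex, then every class $c\in H^2_G(X)$ is the Chern class of a $G$-line bundle.
\end{lemma}

\begin{proof}
For compact $K$ we have $H^1(BK;\Z)=0$ and $H^2(BK;\Z)=\operatorname{Hom}(K,U(1))$. So the Chern class classifies $G$-line bundles on $G/K\times D^n$ and on $G/K\times S^{n-1}$. Suppose that $X$ is obtained from $X_0$ by attaching $G/K\times D^n$, and that $c$ is realized on $X_0$. It is also realized on the cell, and the two bundles are isomorphic over $G/K\times S^{n-1}$. Glue them. By the Mayer--Vietoris sequence, the Chern class of the result differs from $c$ by the coboundary of an element of $H^1(BK\times S^{n-1};\Z)=H^1(S^{n-1};\Z)$. Changing the gluing by a map $S^{n-1}\to U(1)$ removes the difference.
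\end{proof}

\begin{lemma}\label{universal}
Let $K$ be a maximal compact subgroup of $G^0$, let $N$ be its normalizer in $G$, and let $Q=N/K$. Then the compact subgroups of $Q$ are finite, and $G\times_N\uE Q$ is a model for $\uE G$.
\end{lemma}

\begin{proof}
A compact subgroup of $N$ that contains $K$ meets $G^0$ in $K$. This gives the first assertion. Maximal compact subgroups of $G^0$ are conjugate, so $G=G^0N$.

Let $F\subseteq G$ be compact, and put $G_1=G^0F$ and $N_1=N\cap G_1$. Choose a maximal compact subgroup $K_1$ of $G_1$ containing $K$. Then $K_1\cap G^0=K$, so $K_1\subseteq N_1$ and $N_1/K_1=(G_1/K_1)^K$. This space is contractible by Theorem~\ref{abels}, so $N_1$ has finitely many components. The same theorem, applied to the open subgroup $N_1/K$ of $Q$, shows that $\uE Q$ is $N_1$-homotopy equivalent to $N_1/K_1$. Thus, as $G_1$-spaces,
$$G\times_N\uE Q=G_1\times_{N_1}\uE Q\simeq G_1/K_1,$$
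and the $F$-fixed set is contractible.
\end{proof}

The third lemma is a form of Segal's localization argument \cite{Segal}.

\begin{lemma}\label{remove}
Let $K=S\rtimes\langle\sigma\rangle$ be a subgroup of $G$, where $S$ is a torus and $\sigma$ is an involution that inverts some nontrivial character of $S$. Let $Z$ be a finite $G$-complex in which every isotropy group is either conjugate to $K$ or contains no conjugate of $K$. Then every element of $K_*^G(Z)$ comes from a finite $G$-complex $W\to Z$ with $W^K=\emptyset$.
\end{lemma}

\begin{proof}
Let $\psi$ be such a character, and let $\varepsilon$ be the nontrivial character of $K/S$. The representation $U=\operatorname{Ind}_S^K\psi\oplus\varepsilon$ has $U^K=0$. Every element of $K$ fixes a nonzero vector in $U$: elements of $S$ act trivially on $\varepsilon$, and the others act on $\operatorname{Ind}_S^K\psi$ with eigenvalues $1$ and $-1$. Hence the Euler class $\sum(-1)^i\Lambda^iU$ is zero in $R(K)$. By the Thom isomorphism, evaluation at the origin is zero in $KK^K(C_0(U),\C)$.

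For a pointed $K$-complex $P$ put $h_*(P)=K_*^G(G\times_KP,\,G/K)$. Apply Kasparov's induction functor $KK^K\to KK^G$ \cite[Section 3]{Kasparov} to the evaluation map tensored with $C_0(P\setminus\{*\})$. We find that
$$h_*(P)\longrightarrow h_*(P\wedge S^U)$$
is zero for finite $P$, and hence for all $P$. Here $S^U$ is the one-point compactification of $U$.

Let $\mathcal E$ be the $G$-complex for which $\mathcal E^L$ is empty if the compact subgroup $L$ contains a conjugate of $K$, and contractible otherwise \cite[Section 1]{Lueck}. Let $\widetilde{\mathcal E}$ be the cofiber of $\mathcal E_+\to S^0$. The map $\widetilde{\mathcal E}\to\widetilde{\mathcal E}\wedge S^U$ is a $K$-homotopy equivalence, since on both sides the fixed set of $K$ is $S^0$ and the fixed sets of its proper closed subgroups are contractible. Therefore $h_*(\widetilde{\mathcal E})=0$.

It follows that $G/L\times\mathcal E\to G/L$ induces an isomorphism on $K_*^G$ when $L=K$. When $L$ contains no conjugate of $K$, this projection is a $G$-homotopy equivalence. By induction over the cells of $Z$, the map $K_*^G(Z\times\mathcal E)\to K_*^G(Z)$ is an isomorphism. Take for $W$ a sufficiently large finite subcomplex of a $G$-complex equivalent to $Z\times\mathcal E$.
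\end{proof}

\section{Proof of the Main Theorem}

\subsection*{Proof of (a)}

Let $G$ be tame, and let $K$, $N$ and $Q$ be as in Lemma~\ref{universal}. Every finite $G$-complex maps to $G\times_NZ$ for some finite $Q$-subcomplex $Z\subseteq\uE Q$. Faithful bundles pull back to faithful bundles, so it suffices to construct a faithful $N$-bundle on $Z$. Theorem~\ref{pardon} provides a faithful $Q$-bundle on $Z$. It remains to find an $N$-bundle on whose fibers $K$ acts faithfully, since the direct sum of the two is then faithful. For this purpose we may replace $N$ by an open subgroup $N'$ of finite index, because an $N'$-bundle is a summand of its push-forward along $N\times_{N'}Z\to Z$.

Let $C$ be the center of $K$. The identity component of the kernel of the adjoint action of $C^0$ on $\g$ is $T$. So the weights of $C^0$ in $\g\otimes\C$ span the kernel of $H^2(BC^0;\Q)\to H^2(BT;\Q)$. The group $N$ permutes these weights. Shrink $N$ so that it fixes each of them and lies in the subgroup $G'$ from the definition of tameness. The determinant of each weight space is now a character of $N$. Hence the image of
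\begin{equation}\label{onto}
H^2(BN;\Q)\longrightarrow H^2(BC^0;\Q)
\end{equation}
contains that kernel. By tameness the image maps onto $H^2(BT;\Q)$. So \eqref{onto} is surjective.

In particular $N$ centralizes $C^0$. Now $K=C^0[K,K]$, and $[K,K]$ has finitely many outer automorphisms. After shrinking $N$ again, we may assume that it acts on $K$ by inner automorphisms. If $H$ is the centralizer of $K$ in $N$, then
$$N=(K\times H)/\{(c,c^{-1}):c\in C\}\qquad\text{and}\qquad Q=H/C.$$

Let $r=\dim C$. Choose $r$ classes in $H^2(BN;\Q)$ that restrict to a basis of $H^2(BC^0;\Q)$, and pull them back to $EN\times_NZ$. Since $Z$ is finite, nonzero multiples of them are integral. By Lemma~\ref{lines} these multiples are the Chern classes of $N$-line bundles. Let $Y\to Z$ be the principal $U(1)^r$-bundle that the line bundles define. The group $C$ acts on each fiber $Y_z$ through a homomorphism $C\to U(1)^r$ that is locally constant in $z$ and restricts to an isogeny on $C^0$. So $C$ acts transitively on $Y_z$ with finite isotropy. Therefore $H$ acts properly on $Y$ with finite isotropy groups, and $Y/H=Z/Q$. Let $E$ be the $H$-bundle on $Y$ given by Theorem~\ref{pardon}.

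For a character $\chi$ of $C$, let $(E_\chi)_z$ be the space of sections of $E$ over $Y_z$ that transform under $C$ by $\chi$. Evaluation at $y\in Y_z$ identifies it with the $\chi$-eigenspace of $C_y$ in $E_y$, which is nonzero. Local sections of $Y\to Z$ show that these spaces form a vector bundle $E_\chi$ on $Z$. It is an $H$-bundle on which $C$ acts by $\chi$. If $\rho$ is an irreducible representation of $K$ with central character $\chi$, then $\rho\otimes E_\chi$ is an $N$-bundle on whose fibers $K$ acts by a nonzero multiple of $\rho$. The sum of these bundles, over the constituents of a faithful representation of $K$, is the bundle we need. \qed

\subsection*{Proof of (b)}

We shall use a frame bundle to exchange $G$ for a compact group. This generalizes the geometric induction of \cite{GMW}. The extra factors in the next lemma remove the need for a $\Spin^c$ hypothesis on $G$.

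\begin{lemma}\label{frames}
Let $X$ be a finite $G$-complex with a faithful bundle. There are a compact Lie group $L$ and a $G$-equivariant principal $L$-bundle $P\to X$ such that $G$ acts freely on $P$, and $P\times(\g\oplus\ll)$ has a $G\times L$-equivariant $\Spin^c$-structure. Here the Lie algebras $\g$ and $\ll$ carry the adjoint actions.
\end{lemma}

\begin{proof}
We may take the faithful bundle $V$ to be Hermitian of constant rank $n$. Give $X\times\g$ an invariant metric, and let $\delta$ be its determinant line bundle. The bundle $R=(X\times\g)\oplus\delta\oplus\mathbf k$ is equivariantly oriented. Choose the trivial summand $\mathbf k$ so that the rank $m$ of $R$ is odd and at least $3$. Let $P$ be the fiber product of the unitary frame bundle of $V$, the oriented orthonormal frame bundle of $R$, and the orthonormal frame bundle of $\delta\oplus\mathbf 1$. Thus
$$L=U(n)\times SO(m)\times O(2).$$
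The action of $G$ on $P$ is free because $V$ is faithful.

We have $P\times_L\ll=\mathfrak u(V)\oplus\Lambda^2R\oplus\delta$, and so
$$(X\times\g)\oplus(P\times_L\ll)\oplus\mathbf k\cong\mathfrak u(V)\oplus R\oplus\Lambda^2R.$$
The adjoint representation of $U(n)$ lifts to $\Spin^c$, since $H^3(BU(n);\Z)=0$. The representation $\R^m\oplus\Lambda^2\R^m$ of $SO(m)$ lifts to $\Spin$, since its restriction to $SO(2)$ is the sum of a trivial representation and an even number, $m-1$, of standard ones.
\end{proof}

For a $G$-space $M$ with a $G$-map to $X$, let $\widetilde M$ be the pull-back of $P$, and put $M'=\widetilde M/G$. This is an $L$-space over $X'=P/G$. Since $P\to X'$ is a principal $G$-bundle, $M\mapsto M'$ is an equivalence from $G$-spaces over $X$ to $L$-spaces over $X'$. Its inverse is $M'\mapsto(M'\times_{X'}P)/L$. The equivalence matches equivariant vector bundles on the two sides. It takes a cell $G/K\times D^j$ to a cell $L/K\times D^j$, for an embedding of $K$ in $L$, so it takes finite $G$-complexes to finite $L$-complexes.

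\begin{lemma}\label{morita}
Let $d=\dim L-\dim G$. For $G$-pairs $(X_1,X_2)$ over $X$ there are natural isomorphisms
$$K_*^{G,\geom}(X_1,X_2)\cong K_{*+d}^{L,\geom}(X_1',X_2'),\qquad (M,E,f)\mapsto(M',E',f'),$$
which commute with boundary maps.
\end{lemma}

\begin{proof}
Recall that a continuous equivariant principal bundle with Lie structure group over a $G$-manifold has a smooth structure, and that a smooth structure given over the boundary extends. Indeed, over a tube $G\times_KD$ the bundle is determined by a homomorphism from $K$ to the structure group. The gluing maps are equivariant maps of smooth $K$-manifolds, which can be smoothed one tube at a time \cite[Theorem VI.4.2]{Bredon}. It also follows that two smooth structures are joined by one over the cylinder.

So if $M$ is a $G$-manifold over $X$, then $\widetilde M$ and $M'$ can be made smooth, uniquely up to such cylinders. The same holds with the roles of $G$ and $L$ reversed. On $\widetilde M$ there are equivariant isomorphisms $TM\oplus\ll\cong T\widetilde M\cong TM'\oplus\g$, and hence
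$$TM\oplus(\ll\oplus\g)\cong TM'\oplus(\g\oplus\g).$$
Both bracketed bundles have fixed equivariant $\Spin^c$-structures: the first by Lemma~\ref{frames}, and the second because it is complex. By the two-out-of-three principle, equivariant $\Spin^c$-structures on $M$ correspond bijectively to those on $M'$, up to concordance.

The resulting correspondence of cycles respects direct sums and boundaries, and it applies equally to bordisms. It respects modification, since it commutes with the formation of associated fiber bundles: the modification of $M$ by $V$ corresponds to that of $M'$ by $V'$. All of this holds in both directions, so we obtain mutually inverse isomorphisms.
\end{proof}

By Lemma~\ref{morita} and Theorem~\ref{compact}, $K_*^{G,\geom}$ is a homology theory on finite $G$-pairs over $X$. The five lemma and induction over cells now reduce (b) to the case of an orbit $G/K$ that maps to $X$.

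As in \cite{BOSW}, we present the orbit as a retract of a $\Spin^c$-manifold. For $j=1,2$ let
$$W=G\times_KS(\g/\mathfrak k\oplus\R^j),$$
where $S(\ )$ denotes the unit sphere. The projection $W\to G/K$ has an equivariant section. The bundle $TW\oplus\mathbf 1$ is associated to $\g/\mathfrak k\oplus\g/\mathfrak k\oplus\R^j$, so $W$ is equivariantly $\Spin^c$. Put $n=\dim W$, and consider
$$\Vect_G(W)\longrightarrow K_n^{G,\geom}(W)\xrightarrow{\ \mu\ }K_n^G(W),$$
where the first map sends $E$ to $(W,E,\id)$. Under Lemma~\ref{morita} the first map becomes the corresponding map for the closed $L$-manifold $W'$. That map is an isomorphism by Theorems~\ref{compact} and \ref{duality} for $L$. The composition is an isomorphism by Theorem~\ref{duality} for $G$. Hence $\mu$ is an isomorphism in degree $n$ for $W$, and therefore for its retract $G/K$. The two values of $j$ give both parities of $n$. \qed

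\begin{remark}
Statement (b) applies to every effective action of a Lie group on a connected $G$-manifold, since the tangent bundle is then faithful. It also applies to every orbit. So whenever $\mu$ fails to be an isomorphism for some finite $G$-complex, $K^{G,\geom}_*$ is not a homology theory.
\end{remark}

\subsection*{Proof of (c)}

We first find a space with few vector bundles. The obstruction in Case~1 below is the one behind the examples in \cite{Phillips,LO}. The obstruction in Case~2 is the one behind Totaro's circle gerbe \cite[Section 2]{Totaro}.

\begin{lemma}\label{few}
If $G$ is not tame, then there are an open subgroup $H$, a nontrivial torus $T_1$ normal in $H$, a closed connected oriented manifold $B$, and a smooth principal bundle $Y\to B$ with group $Q=H/T_1$, such that:
\begin{enumerate}[\rm (i)]
\item $Y$ has a $Q$-invariant almost complex structure.
\item Let $\bar f\colon\bar M\to B\times B$ be a map from a closed connected manifold. Suppose that the pull-back of $Y\times Y$ carries an $H\times H$-vector bundle on which $T_1\times T_1$ acts nontrivially. Then $\bar f^*$ annihilates the top rational cohomology of $B\times B$.
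\end{enumerate}
\end{lemma}

\begin{proof}
We arrange (ii) first. Write $\bar f=(\bar f_1,\bar f_2)$, and consider the action of $G$ on the lattice $\pi_1(T)$.

\emph{Case 1: some $g\in G$ has an eigenvalue that is not a root of unity.} Let $p$ be the minimal polynomial of this eigenvalue over $\Q$, and let $T_1\subseteq T$ be the subtorus corresponding to $\ker p(g)$. No nontrivial character of $T_1$ is fixed by a nonzero power of $g$. Let $H$ be generated by $G^0$ and $g$, and let $Y$ be the flat $Q$-bundle over $B=S^1$ with holonomy $g$.

In the situation of (ii), suppose that a loop in $\bar M$ has degrees $(k,l)$ over $S^1\times S^1$. It lifts to a path from a point $x$ to $(g^k,g^l)x$. Weights are constant along paths, so the finite set of weights of the bundle at $x$ is invariant under $(g^k,g^l)$. Some weight is nontrivial on one factor of $T_1\times T_1$, say the first. Then $k=0$ for every loop, so $\bar f_1^*$ annihilates $H^1(S^1;\Q)$. This proves (ii).

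\emph{Case 2: all eigenvalues of all elements are roots of unity.} We claim that there are an open subgroup $H$ and a circle $T_1\subseteq T$, central in $H$, for which $H_2(BT_1;\Q)\to H_2(BH;\Q)$ is zero. If $G$ acts on $T$ through a finite group, take $H$ to be the centralizer of $T$; the circle exists because $G$ is not tame. Otherwise some element acts with infinite order, since torsion subgroups of $GL(n,\Z)$ are finite. A power $g$ of it acts as a nontrivial unipotent. Choose $w\in\pi_1(T)$ such that $v=gw-w$ is nonzero and fixed by $g$. Let $T_1$ be the circle in the direction of $v$, and let $H$ be generated by $G^0$ and $g$. Conjugation by $g$ is trivial on $H_2(BH;\Q)$, so $v$ maps to zero there. This proves the claim.

Let $\alpha\in H^3(BQ;\Z)$ be the transgression of a generator of $H^2(BT_1;\Z)$ in the fibration $BT_1\to BH\to BQ$. The exact sequence
$$H_3(BQ;\Q)\longrightarrow H_2(BT_1;\Q)\longrightarrow H_2(BH;\Q)$$
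shows that $\alpha$ is nonzero on some integral homology class. Three-dimensional classes are represented by manifolds. So there is a $Q$-bundle $Y$ over a closed connected oriented $3$-manifold $B$ such that $\alpha$ generates $H^3(B;\Q)$.

In the situation of (ii), the determinant of a weight subbundle is an equivariant line bundle of some weight $(k,l)\ne(0,0)$. The Borel construction of its base fibers over $\bar M$ with fiber $BT_1\times BT_1$, and its Chern class restricts to $(k,l)$ on the fiber. So the transgression $k\bar f_1^*\alpha+l\bar f_2^*\alpha$ vanishes. Since $\alpha^2=0$ on $B$, it follows that $\bar f_1^*\alpha\cup\bar f_2^*\alpha=0$ rationally. This proves (ii).

Finally, in either case, pass to a double cover of $B$ if necessary so that the bundle $TY/Q$ is orientable. It is then stably complex, since $\dim B\le3$ and the only obstruction is a torsion class in $H^3(B;\Z)$. Multiplying $B$ and $Y$ by a torus with trivial action gives (i). These changes preserve (ii), because the new top class of $B\times B$ is rationally divisible by the pull-back of the old one.
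\end{proof}

Taking $\bar f=\id$, we see that $T_1$ acts trivially on every $H$-vector bundle over $Y$. Hence the $G$-manifold $G\times_HY$ has no faithful bundle, and condition (ii) of Theorem~\ref{main} fails.

Now put
$$\widehat H=H\wr\Z/2,\qquad S=T_1\times T_1,\qquad K=S\rtimes\langle\sigma\rangle,\qquad Z=Y\times Y,$$
where $\sigma$ exchanges the factors. Then $Z$ is an almost complex $\widehat H$-manifold. Its isotropy groups are $S$ and the conjugates of $K$, and a point $z=(y,y)$ has isotropy group $K$. The involution $\sigma$ inverts the characters $(\chi,\chi^{-1})$ of $S$, so Lemma~\ref{remove} applies to $Z$.

\begin{proposition}\label{invariant}
There is a homomorphism $I\colon K_0^{\widehat H,\geom}(Z)\to\Z$ such that $I(Z,\C,\id)=1$, and such that $I(M,E,f)$ is even whenever $M^K=\emptyset$.
\end{proposition}

\begin{proof}
Given an even-dimensional cycle $(M,E,f)$, let $M_0$ be the union of the components of $M$ on which $S$ acts trivially. It is $\widehat H$-invariant. It is also a principal $Q\times Q$-bundle over a closed oriented manifold $\bar M$, namely the pull-back of $Z$ along the induced map $\bar f\colon\bar M\to B\times B$. Over $M_0$, the torus $S$ acts on the spinor bundle $\mathcal S$ by a locally constant character. Let $E_0\subseteq E|_{M_0}$ be the subbundle on which $S$ acts by the inverse character. Then $S$ acts trivially on the Dirac bundle $\mathcal S\otimes E_0$.

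The $Q\times Q$-maps $M_0\to Z$ are the sections of a fiber bundle over $\bar M$. Make $f|_{M_0}$ smooth, and transverse to the subbundle defined by the orbit of $z$. Then $z$ is a regular value, and $F=f^{-1}(z)\cap M_0$ is a closed manifold with normal bundle $F\times T_zZ$. It inherits a $\Spin^c$-structure. Define
$$I(M,E,f)=\Index(D_{F,E_0})\in\Z,$$
where $D_{F,E_0}$ is the Dirac operator of $F$ with coefficients in $E_0$. Clearly $I$ respects direct sums, and $I(Z,\C,\id)=1$.

A component of a bordism has trivial $S$-action as soon as one of its boundary components does, because of invariant collars. So the construction applies to bordisms, compatibly with their boundaries. This shows that $I$ is independent of the choices and invariant under bordism.

Before treating modification, note that $F$ projects diffeomorphically onto a regular fiber of $\bar f$. Its class in $\bar M$ is Poincar\'e dual to $\bar f^*\omega$, where $\omega$ is a top class of $B\times B$. The bundles $TM_0$ and $\mathcal S\otimes E_0$ descend to $\bar M$. So the Atiyah--Singer integrand for $D_{F,E_0}$, which is the product of the $\widehat A$-class of the first and the relative Chern character of the second, is the restriction of a rational cohomology class on $\bar M$. Consequently a component of $\bar M$ on which $\bar f^*\omega=0$ contributes nothing to $I$.

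Now modify the cycle by a bundle $V$. Let $M_1\subseteq M_0$ be the union of the components over which $S$ acts trivially on $V$. The part of $\widehat M$ with trivial $S$-action is exactly the part lying over $M_1$. By Lemma~\ref{few}(ii) and the previous paragraph, $M_0\setminus M_1$ contributes nothing to $I(M,E,f)$. Over $M_1$ the torus acts trivially on $\mathcal S_V\otimes\mathcal S_{V,+}^*$, so passage from $E$ to $E_0$ commutes with modification. The new fiber is therefore the modification of $(F\cap M_1,E_0)$, which has the same index \cite{BHS}. Thus $I$ is well defined.

Suppose finally that $M^K=\emptyset$. The isotropy group of a point of $M_0$ lies between $S$ and a conjugate of $K$, so it equals $S$. Thus $\widehat H/S$ acts freely on $M_0$, and the transversality argument can be carried out over $M_0/\widehat H$. Then $\sigma$ acts freely on $F$. Its action lifts to $E_0$ and to the $\Spin^c$-structure, since it acts complex-linearly on $T_zZ$. So $D_{F,E_0}$ is lifted from $F/\sigma$, and its index is even.
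\end{proof}

Suppose now that $\mu$ is an isomorphism for all finite $G\wr\Z/2$-complexes. Then the same is true for the open subgroup $\widehat H$. By Lemma~\ref{remove}, the class $\mu(Z,\C,\id)$ comes from a finite complex $W\to Z$ with $W^K=\emptyset$. By surjectivity for $W$, it equals $\mu(M,E,f)$ for a cycle with $M^K=\emptyset$. By injectivity for $Z$, the cycles $(Z,\C,\id)$ and $(M,E,f)$ are equivalent. This contradicts Proposition~\ref{invariant}, and the proof of Theorem~\ref{main} is complete. \qed

\section{The Two-Dimensional Counterexample}\label{example}

Let $G$ be the group of Theorem~\ref{counter}. Write $T=T^2$ and $K=T\rtimes\langle\sigma\rangle$, so that $G=K\rtimes\Z$. Let $\varepsilon$ be the nontrivial character of $K/T$.

Let $(M,E,f)$ be an odd-dimensional cycle for $\R$. The $G$-maps $M\to\R$ form a convex set, which contains smooth maps and is closed under the addition of constants. So we may assume that $f$ is smooth and that the integers are regular values. Then $F=f^{-1}(1)$ is a closed $K$-manifold, with the $\Spin^c$-structure it has as the boundary of $f^{-1}(-\infty,1]$. Write $\Index_K(F,E)\in R(K)$ for the equivariant index of its Dirac operator with coefficients in $E$.

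\begin{lemma}\label{detect}
There is an injective homomorphism $K_1^G(\R)\to R(K)$ that sends $\mu(M,E,f)$ to $\Index_K(F,E)$.
\end{lemma}

\begin{proof}
We have $K_1^G(\Z)=K_1^K(\Pt)=0$. So $K_1^G(\R)$ injects into
$$K_1^G(\R,\Z)\cong K_1^K([0,1],\{0,1\}),$$
and $\mu(M,E,f)$ maps to the class of the relative cycle $f^{-1}[0,1]$. The component at $1$ of the boundary map identifies the last group with $R(K)$. Since $\mu$ commutes with boundary maps, the lemma follows.
\end{proof}

\begin{lemma}\label{bounded}
Let $V$ be a $G$-vector bundle over a $G$-manifold $M$. If $T$ acts nontrivially on $V$ over a component $C$ of the fixed set $M^T$, then $C$ is compact.
\end{lemma}

\begin{proof}
The stabilizer of $C$ permutes the finitely many weights of $T$ in $V|_C$. For $n\ne0$, the matrix $\pm A^n$ has no periodic nonzero vector. So the stabilizer lies in $K$. The quotient of $C$ by its stabilizer is compact, since $M/G$ is. Hence $C$ is compact.
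\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $M_0$ be the union of the components of $M$ on which $T$ acts trivially, and put
$$J(M,E,f)=\Index_K(F\cap M_0,E)\in R(K).$$
As before, $J$ is independent of the choices and respects direct sums and bordisms. Under modification by $V$, the components of $M_0$ over which $T$ acts trivially on $V$ keep their contribution, and the others drop out. The latter are compact by Lemma~\ref{bounded}. Finitely many of them meet $F$. Their union is $K$-invariant, and its part with $f\le1$ is an equivariant null-bordism of its intersection with $F$. So they contributed nothing in the first place. Thus $J$ is a homomorphism on $K_1^{G,\geom}(\R)$.

(i) Let $M=\R\times T$. Let $T$ act by translation on the second factor, $\sigma$ by $(t,x)\mapsto(t,-x)$, and the generator of $\Z$ by $(t,x)\mapsto(t+1,Ax)$. Let $f$ be the projection to $\R$. The group preserves the orientation of the fibers. So an invariant metric makes the vertical tangent bundle a complex line bundle, and gives $M$ an equivariant $\Spin^c$-structure. The fiber $F$ is an elliptic curve with its Dolbeault operator. The torus acts trivially on $H^{0,0}$ and $H^{0,1}$, while $\sigma$ acts by $1$ and $-1$ respectively. Hence $\Index_K(F,\C)=1-\varepsilon$. By Lemma~\ref{detect}, the element
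$$\xi=(\R,\C,\id)-(\R,\varepsilon,\id)-(M,\C,f)$$
lies in the kernel of $\mu$. But $M_0$ is empty, so $J(\xi)=1-\varepsilon$. Therefore $\xi$ has infinite order.

(ii) By Lemma~\ref{remove}, there are a finite complex $W\to\R$ with $W^K=\emptyset$ and a class $x\in K_1^G(W)$ that maps to $\mu(\R,\C,\id)$. Suppose that $x$ is in the image of $\mu$. By Lemma~\ref{detect}, we obtain a cycle $(M,E,f)$ for $\R$ with $M^K=\emptyset$ and $\Index_K(F,E)=1$.

The involution $\sigma$ acts freely on $F\cap M_0$, so the index of this part has even virtual dimension. For $F\setminus M_0$ we use the fixed point formula \cite{AS}. It expresses the character of the index, at a topological generator of $T$, as a sum of integrals over the manifolds $F\cap C$, where $C$ runs over the components of $M^T\setminus M_0$. Each integrand is a characteristic class defined on all of $C$. Each $C$ is compact, by Lemma~\ref{bounded} with $V=TM$, so $F\cap C$ bounds in $C$. All the integrals therefore vanish, and the index of $F\setminus M_0$ restricts to zero in $R(T)$. Hence $\Index_K(F,E)$ has even virtual dimension, which is a contradiction.
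\end{proof}

\section{Appendix: The Real Case}

The real geometric theory uses $\Spin$-manifolds, real vector bundles, and modification by $\Spin$-bundles of rank divisible by $8$. In this theory the involution is not needed: the Baum--Douglas map already fails to be injective for $G=T\rtimes_A\Z$ acting on $\R$, with $T$ and $A$ as in Section~\ref{example}.

Indeed, $KO_3^T(\Pt)=0$. So, as in Lemma~\ref{detect}, the analytic class of a three-dimensional cycle is determined by the index of its fiber in $KO_2^T(\Pt)$. Lemma~\ref{bounded} still holds, and $J$ is defined in the same way, now with values in $KO_2^T(\Pt)$.

Consider two actions on $\R\times T$. The first is the one used in the proof of Theorem~\ref{counter}(i). A path of oriented bases of $\R^2$, from the standard basis to its image under $A$, gives it an invariant framing. In the second, $G$ acts on the factor $\R$ only, and we take the product framing. In both cases the fiber is a flat torus whose harmonic spinors are constant and fixed by $T$. Both indices are therefore the nonzero element $\eta^2$ of $KO_2(\Pt)\subseteq KO_2^T(\Pt)$, and the two cycles have the same analytic class. But $J$ is $0$ on the first and $\eta^2$ on the second.

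\begin{thebibliography}{99}

\bibitem{Abels} H.~Abels, A universal proper $G$-space, \emph{Math. Z.} 159 (1978), 143--158.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, The index of elliptic operators III, \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem{BCH} P.~Baum, A.~Connes and N.~Higson, Classifying space for proper actions and $K$-theory of group $C^*$-algebras, \emph{Contemp. Math.} 167 (1994), 240--291.

\bibitem{BD} P.~Baum and R.~G. Douglas, $K$-homology and index theory, \emph{Proc. Sympos. Pure Math.} 38, Part 1 (1982), 117--173.

\bibitem{BHS} P.~Baum, N.~Higson and T.~Schick, On the equivalence of geometric and analytic $K$-homology, \emph{Pure Appl. Math. Q.} 3 (2007), 1--24.

\bibitem{BHS2} P.~Baum, N.~Higson and T.~Schick, A geometric description of equivariant $K$-homology for proper actions, in \emph{Quanta of Maths}, Clay Math. Proc. 11 (2010), 1--22.

\bibitem{BOSW} P.~Baum, H.~Oyono-Oyono, T.~Schick and M.~Walter, Equivariant geometric $K$-homology for compact Lie group actions, \emph{Abh. Math. Semin. Univ. Hambg.} 80 (2010), 149--173.

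\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{EM} H.~Emerson and R.~Meyer, Bivariant $K$-theory via correspondences, \emph{Adv. Math.} 225 (2010), 2883--2919.

\bibitem{GM} H.~Guo and V.~Mathai, An equivariant Poincar\'e duality for proper cocompact actions by matrix groups, \emph{J. Noncommut. Geom.} 16 (2022); arXiv:2009.13695.

\bibitem{GMW} H.~Guo, V.~Mathai and H.~Wang, Positive scalar curvature and Poincar\'e duality for proper actions, \emph{J. Noncommut. Geom.} 13 (2019); arXiv:1609.01404.

\bibitem{HY} A.~Hattori and T.~Yoshida, Lifting compact group actions in fiber bundles, \emph{Japan. J. Math.} 2 (1976), 13--25.

\bibitem{Illman} S.~Illman, Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion, \emph{J. Reine Angew. Math.} 524 (2000), 129--183.

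\bibitem{Kasparov} G.~G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture, \emph{Invent. Math.} 91 (1988), 147--201.

\bibitem{Lueck} W.~L\"uck, Survey on classifying spaces for families of subgroups, \emph{Progr. Math.} 248 (2005), 269--322.

\bibitem{LO} W.~L\"uck and B.~Oliver, The completion theorem in $K$-theory for proper actions of a discrete group, \emph{Topology} 40 (2001), 585--616.

\bibitem{Palais} R.~S. Palais, On the existence of slices for actions of non-compact Lie groups, \emph{Ann. of Math.} 73 (1961), 295--323.

\bibitem{Pardon} J.~Pardon, Enough vector bundles on orbispaces, \emph{Compos. Math.} 158 (2022); arXiv:1906.05816.

\bibitem{Phillips} N.~C. Phillips, \emph{Equivariant $K$-Theory for Proper Actions}, Pitman Res. Notes Math. Ser. 178, Longman, 1989.

\bibitem{Phillips2} N.~C. Phillips, Equivariant $K$-theory for proper actions II: some cases in which finite dimensional bundles suffice, \emph{Contemp. Math.} 70 (1988), 205--227.

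\bibitem{Segal} G.~Segal, Equivariant $K$-theory, \emph{Publ. Math. IH\'ES} 34 (1968), 129--151.

\bibitem{Totaro} B.~Totaro, The resolution property for schemes and stacks, \emph{J. Reine Angew. Math.} 577 (2004), 1--22.

\end{thebibliography}

\end{document}
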